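\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{question}{Question}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}[1]{\textnormal{\textsc{#1}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\wn}[1]{\|#1\|_{\star}}
\newcommand{\Rot}{\pr{Rotate}}
\newsavebox{\abox}
\newenvironment{algbox}
 {\par\medskip\noindent\begin{lrbox}{\abox}\begin{minipage}{0.96\textwidth}}
 {\end{minipage}\end{lrbox}\fbox{\usebox{\abox}}\par\medskip}

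\title{Statistical-Computational Gaps from Secret Leakage,\\ by Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brennan and Bresler showed that partite, bipartite and hypergraph versions of the planted clique conjecture imply nine computational lower bounds, for problems in robust estimation, sparse regression, community detection, tensor PCA and learning mixtures. Their proof uses designs over finite fields, a comparison between Wishart and inverse Wishart matrices, and a separate reduction for most of the targets.

We give a short, self-contained proof of all nine bounds from the same assumptions. It rests on two observations. First, convolving a partite clique instance with a sample from the target's own prior plants that prior, so that hardness comes down to bounding a Fourier coefficient. Second, a negative spike can be made by multiplying the instance by a Gaussian matrix and then subtracting the product from that matrix. The proof also removes several side conditions. In particular, it extends the bounds for negative sparse PCA and sparse regression from sparsity $o(n^{1/6})$ to sparsity $\sqrt n$, which answers a question of Brennan and Bresler.
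\end{abstract}

\part{Summary of Results}

\section{Introduction}

Many high-dimensional testing problems can be solved by exhaustive search at signal levels far below those at which efficient algorithms are known to work. One way to explain such a statistical-computational gap is to reduce to the problem from one that is believed to be hard on average. Beginning with Berthet and Rigollet \cite{BR13}, reductions from planted clique have explained the gaps in sparse PCA \cite{GMZ17,BB19}, submatrix detection \cite{MW15} and planted dense subgraph \cite{HWX15}, and have related these problems to each other \cite{BBH18}. In each of them, the hidden object resembles a clique.

Brennan and Bresler \cite{BB20} reached much more varied targets by assuming that planted clique stays hard when a little information about the clique is leaked, such as a partition of the vertices with one clique vertex in each part. Their main result is the list of nine lower bounds in Section 3 of \cite{BB20}. The proof multiplies the instance by a design matrix of small norm whose columns are possible signals of the target. These designs come from the incidence geometry of $\mathbb F_r^t$ or from sparse random graphs. Negative sparse PCA and the regression problems also need a new theorem comparing Wishart matrices with their inverses.

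Later work has refined parts of this toolkit. Bresler and Jiang \cite{BJ23} built designs for planted dense subgraph from random regular digraphs, using a spectral theorem for those graphs. Lou, Bresler and Pananjady \cite{LBP24} generalized its entrywise changes of measure. Bresler and Harbuzova gave reductions between spiked matrix models \cite{BH25} and from $k$-XOR to tensor PCA \cite{BH26}. We know of no other proof of the nine bounds, and the following question suggests itself.

\begin{question}
Can one reduction plant all of these signals, without a design tailored to each?
\end{question}

\subsection{Overview}

We give such a reduction (Theorem \ref{thm:plant}), and a second one that creates negative correlations (Theorem \ref{thm:neg}). Each is a few lines long. Together they give all nine lower bounds, each from the hypothesis used for it in \cite{BB20}. Beyond standard scalar tail bounds, we quote only Bernstein's inequality for permuted sums and the norm bound for a Gaussian matrix. No lemma of \cite{BB20} is assumed.

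The resulting statements are somewhat stronger. No parameter has to be prime or close to a prime power. The sparsity may be as large as $\sqrt n$ in place of $o(n^{1/6})$. Two size restrictions on the graph models disappear, and the bound for tensor PCA no longer requires a small false positive probability.

There are two costs. We lose larger powers of $\log n$ than the proofs in \cite{BB20} do, although the theorems there leave these powers unspecified. Also, our reductions from partite graphs query the target algorithm many times, which \cite{BB20} needs only for hypergraphs. Neither cost affects the statements being proved.

Sections \ref{sec:pc} and \ref{sec:problems} state the assumptions and theorems, and Section \ref{sec:tech} explains the ideas and their sources. Part \ref{part:tech} develops the reductions and Part \ref{part:lb} applies them.

\section{Planted Clique and Hardness Assumptions}\label{sec:pc}

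The \emph{advantage} of a test is its smallest acceptance probability under $H_1$ minus its largest acceptance probability under $H_0$. A sequence of testing problems is \emph{hard} if no randomized polynomial-time test has advantage $\Omega(1)$ along it.

Fix constants $0<q<p\le1$. The clique problems correspond to $(p,q)=(1,1/2)$. Everything below holds for any fixed pair, and so covers the dense subgraph versions as well.

\begin{itemize}
\item In $k\pr{-hpc}^s$, where $s\ge2$, there are $N$ vertices split into $\kappa$ known parts of equal size. Under $H_0$, each $s$-set is a hyperedge independently with probability $q$. Under $H_1$, a uniformly random vertex is chosen from each part, and the probability becomes $p$ for $s$-sets of chosen vertices. The case $s=2$ is called $k\pr{-pc}$.
\item In $\pr{bpc}$, the input is an $m\times N$ matrix of independent bits with mean $q$. Under $H_1$, the mean becomes $p$ on $S\times T$, where $S$ and $T$ are uniformly random sets of sizes $k$ and $\kappa$.
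\item The problem $k\pr{-bpc}$ is the same, except that the columns are split into $\kappa$ known equal parts and $T$ has one uniformly random element in each.
\end{itemize}

\begin{conjecture}[Conjecture 2.3 of \cite{BB20}]
The problem $k\pr{-hpc}^s$ is hard along every sequence with $\kappa=o(\sqrt N)$. The problems $\pr{bpc}$ and $k\pr{-bpc}$ are hard along every sequence with $\kappa=o(\sqrt N)$, $k=o(\sqrt m)$, and $m$ and $N$ polynomial in each other.
\end{conjecture}

Each theorem below assumes this for just one of the problems.

\section{Problems and Statistical-Computational Gaps}\label{sec:problems}

Let $\ell=\lceil\log n\rceil$. We write $x\lesssim y$ if $x\le\ell^{c}y$ for some constant $c$ and all large $n$. A hypothesis $x=\tilde o(y)$ means that $x\le\ell^{-C}y$ for a sufficiently large constant $C$, which may depend on the constants in the other hypotheses.

We state the testing formulations from Section 6.3 of \cite{BB20}, and treat estimation in Section \ref{sec:est}. Several theorems in \cite{BB20} impose a number-theoretic condition \pr{(t)} on a pair $(N,r)$. All that we need to know about it is that it implies $r\lesssim\sqrt N$.

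\subsection{Robustness, Negative Sparse PCA and Regression}\label{sec:sparse}

Here and in Section \ref{sec:glsm}, the parameters $n,k,d$ are polynomial in each other and $k=o(\sqrt d)$. The set $S$ is a uniformly random $k$-subset of $[d]$, and $v=\one_S/\sqrt k$. We observe $n$ samples, which are i.i.d.\ given $S$.

In robust sparse mean estimation (\pr{rsme}), the samples have law $\mN(0,I_d)$ under $H_0$. Under $H_1$ they have law $(1-\epsilon)\mN(\tau v,I_d)+\epsilon\mD_O$, where an adversary chooses $\mD_O$.

\begin{theorem}[Lower Bounds for \pr{rsme}]\label{thm:rsme}
Assume the $k\pr{-bpc}$ conjecture. If $n^{-1/2}\lesssim\epsilon\le1/2$ and $n=\tilde o(k^2\epsilon^2/\tau^4)$, then \pr{rsme} is hard.
\end{theorem}

In negative sparse PCA (\pr{neg-spca}), the two laws are $\mN(0,I_d)$ and $\mN(0,I_d-\theta vv^\top)$.

\begin{theorem}[Lower Bounds for \pr{neg-spca}]\label{thm:negspca}
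Assume the $\pr{bpc}$ conjecture. If $k\le\sqrt n$ and $\theta=\tilde o(k/\sqrt n)$, then \pr{neg-spca} is hard.
\end{theorem}

Let $\pr{lr}(w)$ be the law of $(X,\langle w,X\rangle+\eta)$ for independent $X\sim\mN(0,I_d)$ and $\eta\sim\mN(0,1)$. Both regression problems have the null law $\mN(0,I_d)\otimes\mN(0,1+\tau^2)$. The alternative is $\frac12\pr{lr}(\tau v)+\frac12\pr{lr}(-\tau v)$ for mixtures of sparse linear regressions (\pr{mslr}). It is $(1-\epsilon)\pr{lr}(\tau v)+\epsilon\mD_O$ for robust sparse linear regression (\pr{rslr}).

\begin{theorem}[Lower Bounds for \pr{mslr}]\label{thm:mslr}
Assume the $k\pr{-bpc}$ conjecture. If $k\le\sqrt n$ and $n=\tilde o(k^2/\tau^4)$, then \pr{mslr} is hard.
\end{theorem}

\begin{theorem}[Lower Bounds for \pr{rslr}]\label{thm:rslr}
Assume the $k\pr{-bpc}$ conjecture. If $k\le\sqrt n$, $n^{-1/2}\lesssim\epsilon\le1/2$ and $n=\tilde o(k^2\epsilon^2/\tau^4)$, then \pr{rslr} is hard.
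\end{theorem}

These contain Theorems 3.1, 3.5, 3.6 and 3.7 of \cite{BB20}. The last three of those require $k=o(n^{1/6})$, and Section 5 of that paper asks whether the exponent can be raised towards $1/2$.

\subsection{Block Models and Hidden Partitions}

The imbalanced stochastic block model (\pr{isbm}) has a uniformly random community of size $n/r$. Edges appear independently with probability $P_{11}$ inside it, $P_{12}$ across its boundary, and $P_{22}=P_{12}+(P_{11}-P_{12})/(r-1)$ outside it. The null hypothesis consists of the Erd\H{o}s--R\'enyi laws $\mG(n,P)$.

\begin{theorem}[Lower Bounds for \pr{isbm}]\label{thm:isbm}
Assume the $k\pr{-pc}$ conjecture. If $2\le r\lesssim\sqrt n$, $\min\{P_{12},1-P_{12}\}=\Omega(1)$ and $(P_{11}-P_{12})^2=\tilde o(r^2/n)$, then \pr{isbm} is hard.
\end{theorem}

In semirandom community recovery (\pr{semi-cr}), the graph under $H_0$ is drawn from $\mG(n,P_0)$. Under $H_1$, the edge probability is raised to $P_1$ inside a uniformly random $K$-set. An adversary may then delete edges, except those inside the planted set.

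\begin{theorem}[Lower Bounds for \pr{semi-cr}]\label{thm:semi}
Assume the $k\pr{-pc}$ conjecture. If $\sqrt n\lesssim K\le n/3$, $\min\{P_0,1-P_0\}=\Omega(1)$ and $(P_1-P_0)^2=\tilde o(n/K^2)$, then \pr{semi-cr} is hard.
\end{theorem}

For the hidden partition models, draw disjoint $K$-subsets $C_1,\dots,C_r$ of $[n]$ uniformly at random, where $r\ge2$, and independently draw $D_1,\dots,D_r$ in the same way. Let $\Gamma\in\R^{n\times n}$ equal $\gamma$ on each $C_h\times D_h$, equal $-\gamma/(r-1)$ on $C_h\times D_{h'}$ for $h\ne h'$, and vanish elsewhere. Under $H_1$, the entries of the observed matrix are independent given $\Gamma$, with laws $\mN(\Gamma_{ij},1)$ in \pr{ghpm} and $\mathrm{Bern}(P_0+\Gamma_{ij})$ in \pr{bhpm}. Under $H_0$, the matrix $\Gamma$ is replaced by zero.

\begin{theorem}[Lower Bounds for \pr{ghpm} and \pr{bhpm}]\label{thm:hpm}
Assume the $k\pr{-pc}$ conjecture. If $K\gtrsim\sqrt n$, $\min\{P_0,1-P_0\}=\Omega(1)$ and $\gamma^2=\tilde o(n/(rK^2))$, then \pr{ghpm} and \pr{bhpm} are hard.
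\end{theorem}

These contain Theorems 3.2, 3.4 and 3.3 of \cite{BB20}, without the conditions $r=o(n^{1/3})$ for \pr{isbm} and $n=o(rK^{4/3})$ for \pr{bhpm}. Two comparisons need a word of explanation.
\begin{itemize}
\item For hidden partitions, \cite{BB20} assumes $r^2K^2=\tilde\omega(n)$ and \pr{(t)} for $(\lceil r^2K^2/n\rceil,r)$. This gives $r\lesssim rK/\sqrt n$, which is our condition $K\gtrsim\sqrt n$.
\item For \pr{semi-cr}, \cite{BB20} states no upper bound on $K$. However, a lower bound there asserts only that some sequence with the same growth exponents is hard. When $K>n/3$, replacing $K$ by $\lfloor n/3\rfloor$ gives such a sequence.
\end{itemize}

\subsection{Tensor Principal Component Analysis}

In $\pr{tpca}^s$, we test an order $s$ tensor $G$ of i.i.d.\ $\mN(0,1)$ entries against $\theta a^{\otimes s}+G$, where $a$ is uniform on $\{-1,1\}^n$.

\begin{theorem}[Lower Bounds for \pr{tpca}]\label{thm:tpca}
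Fix $s\ge3$ and assume the $k\pr{-hpc}^s$ conjecture. If $\theta=\tilde o(n^{-s/4})$, then $\pr{tpca}^s$ is hard.
\end{theorem}

Theorem 3.8 of \cite{BB20} is the special case of tests with false positive probability $O(n^{-s})$.

\subsection{Universality for Learning Sparse Mixtures}\label{sec:glsm}

The problem \pr{glsm} is specified by a law $\mQ$, a family of laws $(\mP_\nu)_{\nu\in\R}$ and a law $\mD$ on $\R$. Under $H_0$, all coordinates of all samples are i.i.d.\ from $\mQ$. Under $H_1$, each sample draws its own $\nu\sim\mD$, and its coordinates in $S$ have law $\mP_\nu$ instead.

The universality class of \cite{BB20} with signal level $\tau$ is as follows. The laws $\mQ$ and $\mD$ can be sampled, and the densities $p_\nu=d\mP_\nu/d\mQ$ evaluated, in polynomial time. The law $\mD$ is symmetric and gives $[-1,1]$ mass $1-o(1/n)$. Finally, for each constant $c$ and uniformly in $\nu\in[-1,1]$,
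\begin{equation}\label{eq:uc}
|p_\nu-p_{-\nu}|=O(\tau)\qquad\text{and}\qquad|p_\nu+p_{-\nu}-2|=O(\tau^2)
\end{equation}
with probability $1-O(n^{-c})$ under each of $\mP_\nu$, $\mP_{-\nu}$ and $\mQ$.

\begin{theorem}[Lower Bounds for \pr{glsm}]\label{thm:glsm}
Assume the $k\pr{-bpc}$ conjecture. For every member of this class with $n=\tilde o(\tau^{-4})$, the problem \pr{glsm} is hard.
\end{theorem}

This is Theorem 3.10 of \cite{BB20}.

\section{Technical Overview}\label{sec:tech}

\paragraph{Planting by Convolution.}
In Gaussian form, a partite clique instance is an array of noise cut into boxes, with one raised entry at an unknown place in each box. Convolving a point mass with a pattern gives a cyclic shift of the pattern. We therefore draw a signal $\Theta$ from the target's prior and convolve with it, box by box. The result is $\Theta$ with its indices relabelled in a way that depends on the clique. Since the priors are invariant under relabelling, this is again a sample from the prior. Exact community sizes and consistency between boxes thus need no argument.

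The only cost is the norm of the convolution, which is the largest Fourier coefficient of a box of $\Theta$. For our centered priors, this is about the $\ell_2$ norm of one box. The thresholds therefore agree with the $\ell_2$ heuristic in Section 4.3 of \cite{BB20}.

\paragraph{Negative Spikes by Subtraction.}
Suppose we had $\lambda vv^\top+G$. Multiplying it by a Gaussian matrix $Z$ of our own, rescaling and whitening the noise gives $U=t\,vv^\top Z+G'$, with $G'$ independent of $Z$. We know $Z$, so we can form $(Z-U)/\sqrt2$, in which the signal cancels part of the variance along $v$. A bipartite instance has signal $vu^\top$ for a second unknown vector $u$, and one more multiplication eliminates $u$.

\paragraph{Earlier Ideas That We Use.}
We reprove the following ingredients, which are not new.
\begin{itemize}
\item Rejection kernels originate in \cite{MW15,HWX15,BBH18}, and a three-input version is in \cite{BB20}. Our formulation through a signed density follows \cite{LBP24}.
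\item Applying a contraction and adding noise to restore the covariance is the Gaussian step of the dense Bernoulli rotations of \cite{BB20}. That paper also introduced the idea of applying such maps box by box.
\item Also from \cite{BB20} are the guessing of clique vertices to fill in missing tensor entries, the splitting of a regression sample into a mixture and a negative spike, and the outlier laws in the robust problems. Those for \pr{rsme} go back to \cite{DKS17}.
\item Gaussian cloning is from \cite{BBH18}, and boosting a test with independent clones is standard (see \cite{NW26}). Products of two clones appear in \cite{BH25}.
\end{itemize}
Random convolutions are familiar as near-isometries in compressed sensing \cite{Rom09}. The closest predecessors of our first reduction are the random designs in Section 8.4 of \cite{BB20} and in \cite{BJ23}.

\section{Further Directions and Open Problems}

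The convolution needs exactly one planted entry in each box, so it does not say whether ordinary planted clique suffices for these bounds. It would also be interesting to plant signals in sparse graphs, where thresholding a Gaussian discards most of the signal.

\part{Average-Case Reduction Techniques}\label{part:tech}

\section{Preliminaries}

As in \cite{BB20}, algorithms know the parameters, evaluate explicit real expressions exactly, and can sample Gaussians and biased bits. The letter $G$, with or without decorations, denotes an array of i.i.d.\ $\mN(0,1)$ entries independent of the signal. The operator norm is $\|\cdot\|$.

Distances between laws are in total variation. Suppose that a polynomial-time map sends every null law of a hard problem to within $o(1)$ of a null law of a second problem, and likewise for the alternatives, uniformly. Then the second problem is hard, since composing a test with the map changes its advantage by $o(1)$.

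\begin{fact}[Bernstein's Inequality]\label{fact:bern}
Let $X=\sum_{i=1}^rX_i$ with real $|X_i|\le b$, and let $V=\sum_i\E X_i^2$. Suppose that the $X_i$ are independent, or that $X_i=c_{i,\pi(i)}$ for a fixed array $c$ and a uniformly random permutation $\pi$ of $[r]$. Then, for an absolute constant $c_0>0$ and all $t>0$,
\[
\bP(|X-\E X|\ge t)\le4\exp\big(-c_0t^2/(V+bt)\big).
\]
\end{fact}

The permutation case is Theorem 4.3 of \cite{BDR15}; see also \cite{Alb19}. Taking $t=\ell\sqrt V+\ell^2b$ gives
\begin{equation}\label{eq:bern}
|X-\E X|\lesssim\sqrt V+b\qquad\text{with probability }1-n^{-\omega(1)}.
\end{equation}
This extends to complex summands, with $V=\sum_i\E|X_i|^2$, by taking real and imaginary parts.

\begin{fact}[Theorem II.13 of \cite{DS01}]\label{fact:norm}
For $G\in\R^{m\times n}$ and $t>0$, we have $\|G\|\le\sqrt m+\sqrt n+t$ with probability at least $1-e^{-t^2/2}$.
\end{fact}

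For a matrix $A$, put $\bar A=A$ if $\|A\|\le1$, and $\bar A=0$ otherwise. With a fresh standard Gaussian vector $\xi$, define
\[
\Rot(A,x)=\bar Ax+(I-\bar A\bar A^\top)^{1/2}\xi.
\]

\begin{lemma}[Rotations]\label{lem:rot}
Let $\mathcal F$ be a collection of random variables that determines $A$ and $w$ and is independent of $G$. Then $\Rot(A,w+G)=\bar Aw+G'$, where $G'$ is standard Gaussian and independent of $\mathcal F$.
\end{lemma}

\begin{proof}
Given $\mathcal F$, the vector $G'=\bar AG+(I-\bar A\bar A^\top)^{1/2}\xi$ is a centered Gaussian with covariance $I$.
\end{proof}

Rotating every row or every column of a matrix by the same $A$ is the case of a block diagonal map. Taking $A=R^{-1/2}(1,\dots,1)^\top$ turns a sample of $\mN(w,1)$ into $R$ independent samples of $\mN(w/\sqrt R,1)$. We call these \emph{clones}, and we clone arrays entry by entry.

\section{Rejection Kernels and Gaussian Sources}

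\begin{lemma}[Rejection Kernels]\label{lem:rk}
Let $\mQ$ be a law, $h(z,x)$ a real function and $E$ a set, all efficiently samplable or computable. Suppose that, for every $z$,
\[
\int h(z,\cdot)\,d\mQ=1,\qquad 0\le h(z,\cdot)\le2\ \text{ on }E,\qquad\int_{E^c}|h(z,\cdot)|\,d\mQ\le\eta,
\]
where $\eta=n^{-\omega(1)}$. Then there is a polynomial-time map with the following property. For any random input $z$ such that $\E_zh(z,\cdot)$ is a probability density with respect to $\mQ$, the output is within $n^{-\omega(1)}$ of that density.
\end{lemma}

\begin{proof}
Draw $x\sim\mQ$ and accept it with probability $\one_E(x)h(z,x)/2$. Repeat until a sample is accepted, at most $n$ times. Each trial succeeds with probability $c_z/2$, where $c_z=\int_Eh(z,\cdot)\,d\mQ$ satisfies $|c_z-1|\le\eta$. So all trials fail with probability $e^{-\Omega(n)}$. An accepted sample has density $\one_Eh(z,\cdot)/c_z$, which is within $|c_z-1|+\eta\le2\eta$ of $h(z,\cdot)$ in $L^1(\mQ)$. Now average over $z$.
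\end{proof}

For $0\le w\le\ell^{-2}$, apply the lemma to a bit $z$ with
\[
\mQ=\mN(0,1),\qquad h(z,x)=1+\frac{z-q}{p-q}\big(e^{wx-w^2/2}-1\big),\qquad E=[-\ell,\ell].
\]
Here $h=1+O(1/\ell)$ on $E$, and Gaussian tails give $\eta=n^{-\omega(1)}$. The map sends $\mathrm{Bern}(q)$ to $\mN(0,1)$ and $\mathrm{Bern}(p)$ to $\mN(w,1)$, up to an error that remains $o(1)$ over polynomially many uses. We call this \emph{Gaussianizing with mean $w$}.

For the rest of the paper, set
\[
\kappa=\lfloor\sqrt n/\ell\rfloor,\qquad L=\lfloor n/\kappa\rfloor,\qquad\mu=\ell^{-4}.
\]
Split $[n]$ into $\kappa$ intervals of length $L$ or $L+1$, called \emph{blocks}. A \emph{transversal} is a set with one element in each block. For the parameters of Section \ref{sec:sparse}, set $m=\min\{d,\ell k^2\}$, so that $k=o(\sqrt m)$.

\begin{lemma}[Gaussian Sources]\label{lem:source}
The following problems, each with null hypothesis $Y=G$, are hard.
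\begin{enumerate}
\item[(a)] The \emph{tensor source} of order $s\ge2$, under the $k\pr{-hpc}^s$ conjecture. Its alternative is $Y=\mu\one_T^{\otimes s}+G$, where $T$ is an arbitrary transversal.
\item[(b)] The \emph{matrix source}, under the $k\pr{-bpc}$ conjecture. Its alternative is $Y=\mu\one_S\one_T^\top+G\in\R^{m\times n}$, where $S$ is an arbitrary $k$-set and $T$ is an arbitrary transversal. Under the $\pr{bpc}$ conjecture, the same holds with $T$ an arbitrary $\kappa$-set.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the first $L$ indices of each block \emph{active}. For (b), take an instance with $N=\kappa L$ columns, so that $\kappa=o(\sqrt N)$. Gaussianize it with mean $\mu$, put its columns at the active indices (one part to a block, if there are parts), and fill the other columns with fresh noise.

For (a), suppose that a test has advantage at least a constant $\delta>0$. Take a $k\pr{-hpc}^s$ instance with $\kappa+s-1$ parts of size $L$, which lies in the conjectured hard range. Identify its first $\kappa$ parts with the active indices of the blocks. Let $R=s^s\ell^2$. Gaussianize each hyperedge indicator with mean $\mu\sqrt R\le\ell^{-2}$, and split the result into $R$ clones. Up to total error $o(1)$, the clones are independent unit Gaussians, with mean $\mu$ for planted hyperedges and $0$ for the others.

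A \emph{guess} is a choice of vertices $u_1,\dots,u_{s-1}$, one from each of the last $s-1$ parts. For each guess, build $\ell^2$ tensors as follows. If $i_1,\dots,i_s$ are all active and take $s-j$ distinct values, then entry $(i_1,\dots,i_s)$ is a clone, not yet used for this guess, of the $s$-set
\[
\{i_1,\dots,i_s\}\cup\{u_1,\dots,u_j\}.
\]
All other entries are fresh noise. Each $s$-set is requested at most $s^s$ times per tensor, so there are enough clones.

Under $H_0$, every guess gives $\ell^2$ independent copies of $G$. Under $H_1$, the guess consisting of planted vertices gives $\ell^2$ independent samples of $\mu\one_T^{\otimes s}+G$, where $T$ is the rest of the planted set. Run the test on all these tensors and on $\ell^2$ fresh copies of $G$. Accept if, for some guess, the fraction of acceptances exceeds the fraction on the fresh copies by $\delta/2$. By Hoeffding's inequality and a union bound over the $L^{s-1}$ guesses, this errs with probability $O(L^{s-1})e^{-\Omega(\ell^2)}=o(1)$, contradicting the conjecture.
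\end{proof}

The reductions that follow use only that $\mu\gtrsim1$. They therefore apply equally to each of a constant number of clones of a source.

\section{Planting by Convolution}

\subsection{The Reduction}

Identify each block $I$ with the group $\mathbb Z/|I|\mathbb Z$ by reducing indices modulo $|I|$. A \emph{box} is a product of $s$ blocks, and so is also a group. For an order $s$ tensor $\Theta$, let $C_\Theta$ be the linear map that convolves with $\Theta$ inside each box $B$:
\[
(C_\Theta Y)(x)=\sum_{y\in B}\Theta(x-y)Y(y),\qquad x\in B.
\]
A \emph{wave} is a vector in $\mathbb C^n$ that is a character on one block and zero elsewhere. There are $n$ waves. Define
\[
\wn\Theta=\max_{\text{waves }\chi_1,\dots,\chi_s}|\langle\Theta,\chi_1\otimes\cdots\otimes\chi_s\rangle|.
\]
The characters of a box are an orthogonal eigenbasis for convolution on it, and the eigenvalues are the Fourier coefficients of $\Theta$ on that box. Hence $\|C_\Theta\|=\wn\Theta$.

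A random tensor is \emph{exchangeable} if its law is unchanged when any one permutation of $[n]$ is applied to all $s$ indices.

\begin{algbox}
\textbf{Algorithm} \pr{Convolve}. \emph{Inputs}: a tensor $Y$ and a prior.
\begin{enumerate}
\item Sample $\Theta$ from the prior.
\item Output $\Rot(C_\Theta/\mu,\,Y)$.
\end{enumerate}
\end{algbox}

\begin{theorem}[Planting Exchangeable Signals]\label{thm:plant}
Let $\Theta$ be exchangeable and efficiently samplable, with $\wn\Theta\le\mu$ with probability $1-o(1)$. Then \pr{Convolve} maps $G$ to $G$, and maps $\mu\one_T^{\otimes s}+G$ to within $o(1)$ of $\Theta+G$ for every transversal $T$.

If $s=1$ and the same $\Theta$ is used on every row of a matrix, then $G$ is mapped to $G$, and $\mu\one_S\one_T^\top+G$ to within $o(1)$ of $\one_S\Theta^\top+G$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the permutation of $[n]$ that, in each block, subtracts the element of $T$ in that block. On each box, $\one_T^{\otimes s}$ is a point mass, so
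\[
(C_\Theta\one_T^{\otimes s})(i_1,\dots,i_s)=\Theta(\sigma(i_1),\dots,\sigma(i_s)).
\]
As $\sigma$ does not depend on $\Theta$, this tensor has the law of $\Theta$. Also $\|C_\Theta/\mu\|\le1$ with probability $1-o(1)$. Both claims now follow from Lemma \ref{lem:rot}.
\end{proof}

\subsection{Fourier Bounds and Bernoulli Noise}

\begin{lemma}[Random Vectors Have Small Fourier Coefficients]\label{lem:fourier}
Let the entries of $a\in\R^n$ have mean zero, variance at most $\sigma^2$ and absolute value at most $b$. Suppose that they are i.i.d., or that $a$ is a uniformly random rearrangement of a fixed vector. Then $\wn a\lesssim\sigma n^{1/4}+b$ with probability $1-n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
For each wave $\chi$, apply \eqref{eq:bern} to $\sum_i\chi_ia_i$, which has mean zero and $V\le(L+1)\sigma^2\lesssim\sqrt n\,\sigma^2$. Take a union bound over the $n$ waves.
\end{proof}

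\begin{lemma}[Bernoulli Noise]\label{lem:graph}
Assume the $k\pr{-pc}$ conjecture, and let $\min\{P,1-P\}=\Omega(1)$. Let $\Gamma\in\R^{n\times n}$ be exchangeable and efficiently samplable, with entries uniformly $o(1)$, and with $\wn\Gamma\le\mu/\ell$ with probability $1-o(1)$. Then it is hard to distinguish i.i.d.\ $\mathrm{Bern}(P)$ entries from entries that, given $\Gamma$, are independent with laws $\mathrm{Bern}(P+\Gamma_{ij})$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the standard normal distribution function, and put $\Theta_{ij}=\Phi^{-1}(P+\Gamma_{ij})-\Phi^{-1}(P)$. Thresholding entries at $-\Phi^{-1}(P)$ maps $G$ and $\Theta+G$ exactly to the two hypotheses. By Lemma \ref{lem:source}(a) and Theorem \ref{thm:plant}, it remains to bound $\wn\Theta$.

Taylor's theorem gives $\Theta_{ij}=c\,\Gamma_{ij}+O(\Gamma_{ij}^2)$ with $c=(\Phi^{-1})'(P)=O(1)$. On each box $B$, Parseval's identity gives $\sum_{(i,j)\in B}\Gamma_{ij}^2\le\wn\Gamma^2$. Hence $\wn\Theta=O(\wn\Gamma+\wn\Gamma^2)$, which is at most $\mu$ with probability $1-o(1)$.
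\end{proof}

Keeping only the entries above the diagonal gives the same statement for graphs.

\section{Negatively Correlated Sparse PCA}

Write the signal of the matrix source in terms of the unit vectors $v=\one_S/\sqrt k$ and $u=\one_T/\sqrt\kappa$. Each of two clones then has signal $\lambda vu^\top$, where $\lambda=\mu\sqrt{k\kappa/2}$.

\begin{algbox}
\textbf{Algorithm} \pr{Subtract}. \emph{Inputs}: $Y\in\R^{m\times n}$ and $\theta\in[0,1/8]$.
\begin{enumerate}
\item Let $\alpha\in[0,1/\sqrt2]$ solve $\alpha^2(1-\alpha^2)=2\theta$. Split $Y$ into clones $Y_1$ and $Y_2$, and sample a standard Gaussian matrix $Z\in\R^{m\times n}$.
\item Apply $\Rot(\frac\alpha\lambda Z^\top,\cdot)$ to each column of $Y_1$, giving $W\in\R^{n\times n}$.
\item Apply $\Rot(\frac\alpha\lambda W,\cdot)$ to each row of $Y_2$, giving $U\in\R^{m\times n}$.
\item Output $(Z-U)/\sqrt2$.
\end{enumerate}
\end{algbox}

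\begin{theorem}[Reduction to Negative Sparse PCA]\label{thm:neg}
Let $k\le\sqrt n$ and $\theta=\tilde o(k/\sqrt n)$. Then \pr{Subtract} maps $G$ to $G$. For every $k$-set $S$ and $\kappa$-set $T$, it maps $\mu\one_S\one_T^\top+G$ to within $o(1)$ of a matrix with i.i.d.\ columns of law $\mN(0,I_m-\theta vv^\top)$.
\end{theorem}

\begin{proof}
Under $H_0$, Lemma \ref{lem:rot} shows that $U$ is standard Gaussian and independent of $Z$, so the output is standard Gaussian.

Under $H_1$, two applications of the lemma give independent standard Gaussian matrices $Z,G_1,G_2$ such that
\[
W=\alpha Z^\top vu^\top+G_1\qquad\text{and}\qquad U=\alpha v(Wu)^\top+G_2,
\]
provided that the matrices in Steps 2 and 3 have norm at most $1$. To check this, note that $m\le\ell n$. By Fact \ref{fact:norm}, with probability $1-o(1)$ we have $\|Z\|,\|G_1\|\le\ell\sqrt n$, and then $\|\alpha Z^\top vu^\top+G_1\|\le2\ell\sqrt n$. So it suffices that $\alpha^2\le\lambda^2/(4\ell^2n)$. This holds because $\alpha^2\le4\theta$ and $\lambda^2/n\gtrsim k/\sqrt n$.

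Put $g=G_1u\sim\mN(0,I_n)$, so that $Wu=\alpha Z^\top v+g$. With probability $1-o(1)$, the output equals
\[
\frac1{\sqrt2}\Big((I_m-\alpha^2vv^\top)Z-\alpha vg^\top-G_2\Big).
\]
The columns of this matrix are i.i.d.\ centered Gaussians with covariance
\[
\tfrac12\big((I_m-\alpha^2vv^\top)^2+\alpha^2vv^\top+I_m\big)=I_m-\tfrac12\alpha^2(1-\alpha^2)vv^\top=I_m-\theta vv^\top.\qedhere
\]
\end{proof}

\part{Computational Lower Bounds}\label{part:lb}

\section{Robustness, Negative Sparse PCA and Supervised Problems}\label{sec:robust}

For the sparse problems, it suffices to map the matrix source to the target in dimension $m$ with the given support $S$. We then append $d-m$ coordinates of null noise to each sample and apply one uniformly random permutation to the coordinates, which makes $S$ uniform. Thus Theorem \ref{thm:negspca} follows at once from Lemma \ref{lem:source}(b) and Theorem \ref{thm:neg}.

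Let $a_1,\dots,a_n$ be i.i.d., equal to $1$ with probability $1-\epsilon$ and to $-(1-\epsilon)/\epsilon$ otherwise. When $\epsilon=1/2$, these are uniform signs.

\begin{lemma}[Sparse Gaussian Mixtures]\label{lem:mix}
Let $n^{-1/2}\lesssim\epsilon\le1/2$ and $\beta^2=\tilde o(k\epsilon/\sqrt n)$. Then the matrix source with $T$ a transversal can be mapped to $G$ under $H_0$, and to within $o(1)$ of $\beta va^\top+G$ under $H_1$.
\end{lemma}

\begin{proof}
The $a_i$ have mean zero, and their variance and absolute value are at most $1/\epsilon$. By Lemma \ref{lem:fourier}, with probability $1-o(1)$,
\[
\wn a\lesssim n^{1/4}/\sqrt\epsilon+1/\epsilon\lesssim n^{1/4}/\sqrt\epsilon.
\]
So Theorem \ref{thm:plant} applies with $s=1$ and $\Theta=\beta a/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rsme}]
Take $\beta=\tau$. The columns of $\tau va^\top+G$ are i.i.d., and those with $a_i=1$ have law $\mN(\tau v,I_m)$. The others are the outliers.
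\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:mslr} and \ref{thm:rslr}]
Set $\epsilon=1/2$ for \pr{mslr}. In both problems $\tau^2=\tilde o(k\epsilon/\sqrt n)$, and so $\tau=o(1)$. Put
\[
\beta=\frac{\sqrt2\,\ell\tau}{1+\tau^2},\qquad\theta=\frac{2\tau^2}{1+\tau^2}.
\]
Split the matrix source into two clones. Apply Lemma \ref{lem:mix} with this $\beta$ to the first, and Theorem \ref{thm:neg} with this $\theta$ to the second. Call the resulting columns $X_i'$ and $X_i''$; the two matrices are independent given $S$ and $T$. Draw i.i.d.\ labels $y_i\sim\mN(0,1+\tau^2)$, and output the pairs $(X_i,y_i)$, where
\[
X_i=\tfrac1{\sqrt2}\Big(\Rot\big(\tfrac{y_i}\ell I_m,\,X_i'\big)+X_i''\Big).
\]
Under $H_0$, the $X_i$ are standard Gaussian and independent of the labels. Under $H_1$, we have $\max_i|y_i|\le\ell$ with probability $1-o(1)$. So, up to total error $o(1)$, the triples $(a_i,y_i,X_i)$ are i.i.d., with $a_i$ independent of $y_i$ and
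\[
X_i\mid(a_i,y_i)\ \sim\ \mN\Big(\frac{a_i\tau y_i}{1+\tau^2}\,v,\ I_m-\frac{\tau^2}{1+\tau^2}\,vv^\top\Big).
\]
When $a_i=\pm1$, this is the conditional law of $X$ given $y$ under $\pr{lr}(a_i\tau v)$, whose label also has law $\mN(0,1+\tau^2)$. For $\epsilon=1/2$ we obtain \pr{mslr}. For general $\epsilon$ we obtain \pr{rslr}, with the samples having $a_i\ne1$ as outliers.
\end{proof}

\section{Community Recovery and Partition Models}

Both two-community theorems come from one calculation. Let $2\le r\lesssim\sqrt n$ with $n/r$ an integer, and put $\rho=1/(r-1)$. Let $a$ equal $1$ on a uniformly random set of size $n/r$, and $-\rho$ elsewhere. Its entries have mean zero and variance $\rho\le2/r$. By Lemma \ref{lem:fourier}, with probability $1-o(1)$,
\[
\wn{\gamma aa^\top}=|\gamma|\,\wn a^2\lesssim|\gamma|\big(n^{1/4}/\sqrt r+1\big)^2\lesssim|\gamma|\sqrt n/r.
\]
Suppose that $\gamma^2=\tilde o(r^2/n)$, so that $\gamma=o(1)$, and that $\min\{P,1-P\}=\Omega(1)$. Lemma \ref{lem:graph} then shows that $\mG(n,P)$ is hard to distinguish from the block model with
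\begin{equation}\label{eq:sbm}
P_{11}=P+\gamma,\qquad P_{12}=P-\gamma\rho,\qquad P_{22}=P+\gamma\rho^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:isbm}]
Take $\gamma=(P_{11}-P_{12})/(1+\rho)$ and $P=P_{12}+\gamma\rho$. Then \eqref{eq:sbm} gives the prescribed $P_{11}$ and $P_{12}$, and gives $P_{22}=P_{12}+\rho(P_{11}-P_{12})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Take $r=n/K$, so that $\rho\le1/2$, and put $\gamma=(P_1-P_0)/(1-\rho^2)$ and $P=P_0-\gamma\rho^2$. Then \eqref{eq:sbm} gives $P_{11}=P_1$, $P_{22}=P_0$ and $P_{12}\le P_0$. Under $H_1$, the adversary obtains this model by keeping each edge across the boundary of the planted set with probability $P_{12}/P_0$. Under $H_0$, it obtains $\mG(n,P)$ by keeping each edge with probability $P/P_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hpm}]
Let $C=\bigcup_hC_h$ and $D=\bigcup_hD_h$, and put $a_h=\one_{C_h}-\one_C/r$ and $b_h=\one_{D_h}-\one_D/r$. Then
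\[
\Gamma=\frac{\gamma r}{r-1}\sum_{h=1}^ra_hb_h^\top\qquad\text{and}\qquad\sum_{h=1}^ra_h=0.
\]
Each $a_h$ and $b_h$ is a random rearrangement of a fixed vector with entries in $[-1,1]$, sum zero and squared norm at most $K$. By Lemma \ref{lem:fourier} and $K\gtrsim\sqrt n$, with probability $1-o(1)$ all of them have $\wn\cdot\lesssim\sqrt K\,n^{-1/4}$. Condition on vectors with this property.

Replacing each $b_h$ by $b_{\pi(h)}$, for an independent uniform permutation $\pi$ of $[r]$, does not change the unconditional law of $\Gamma$. For waves $\chi$ and $\chi'$, the sum
\[
\sum_{h=1}^r\langle a_h,\chi\rangle\langle b_{\pi(h)},\chi'\rangle
\]
has mean zero over $\pi$, because $\sum_ha_h=0$. Its terms are $\lesssim K/\sqrt n$ in absolute value. So \eqref{eq:bern} and a union bound over the $n^2$ pairs of waves give $\wn\Gamma\lesssim\gamma K\sqrt{r/n}$ with probability $1-o(1)$. By the hypothesis on $\gamma$, this is at most $\mu/\ell$, and the entries of $\Gamma$ are $o(1)$. As $\Gamma$ is exchangeable, Lemma \ref{lem:source}(a) and Theorem \ref{thm:plant} give the claim for \pr{ghpm}, and Lemma \ref{lem:graph} gives it for \pr{bhpm}.
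\end{proof}

\section{Tensor Principal Component Analysis}

\begin{proof}[Proof of Theorem \ref{thm:tpca}]
By Lemma \ref{lem:fourier}, $\wn{\theta a^{\otimes s}}=\theta\wn a^s\lesssim\theta n^{s/4}$ with probability $1-o(1)$. Apply Lemma \ref{lem:source}(a) and Theorem \ref{thm:plant}.
\end{proof}

\section{Universality for Learning Sparse Mixtures}

\begin{proof}[Proof of Theorem \ref{thm:glsm}]
Let $\alpha=\ell^{-c}n^{-1/4}$, with the constant $c$ large enough that Lemma \ref{lem:mix} applies with $\epsilon=1/2$ and $\beta=\alpha\sqrt k$. By hypothesis, $\tau=o(\alpha)$. The lemma produces entries of law $\mN(t\alpha,1)$, independent given the signs $a_i$. In sample $i$, we have $t=a_i$ on the coordinates in $S$ under $H_1$, and $t=0$ in all other cases.

Fix $\nu\in[-1,1]$. We construct a map taking these three laws to $\mP_\nu$, $\mQ$ and $\mP_{-\nu}$ for $t=1$, $0$ and $-1$. Let $f(z)=\operatorname{sign}z$ and $g(z)=\one\{|z|>1\}-2\Phi(-1)$. For $z\sim\mN(t\alpha,1)$, we have $\E f(z)=t\alpha_1$ and $\E g(z)=t^2\alpha_2$, where
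\[
\alpha_1=2\Phi(\alpha)-1=\Theta(\alpha),\qquad\alpha_2=2\Phi(1)-\Phi(1+\alpha)-\Phi(1-\alpha)=\Theta(\alpha^2).
\]
The second estimate holds because $\Phi''(1)<0$. Define
\[
\Delta_1=\frac{p_\nu-p_{-\nu}}2,\qquad\Delta_2=\frac{p_\nu+p_{-\nu}}2-1,\qquad h(z,x)=1+\frac{f(z)\Delta_1(x)}{\alpha_1}+\frac{g(z)\Delta_2(x)}{\alpha_2}.
\]
Then $\int h(z,\cdot)\,d\mQ=1$, and $\E_zh(z,\cdot)=1+t\Delta_1+t^2\Delta_2$ equals $p_\nu$, $1$ or $p_{-\nu}$ as required. On the set $E=\{|\Delta_1|\le\alpha_1/2,\ |\Delta_2|\le\alpha_2/2\}$ we have $0\le h\le2$. By \eqref{eq:uc} and $\tau=o(\alpha)$,
\[
\int_{E^c}|h(z,\cdot)|\,d\mQ\le O(\alpha^{-2})\,(\mP_\nu+\mP_{-\nu}+\mQ)(E^c)=n^{-\omega(1)}.
\]
So Lemma \ref{lem:rk} provides the map.

Now draw i.i.d.\ $\nu_1,\dots,\nu_n\sim\mD$, which all lie in $[-1,1]$ with probability $1-o(1)$. Apply the map for $\nu_i$ to every entry of sample $i$. Up to total error $o(1)$, planted entries get the law $\mP_{a_i\nu_i}$ and all others get the law $\mQ$. Since $\mD$ is symmetric, the $a_i\nu_i$ are i.i.d.\ from $\mD$. Extending to dimension $d$ as in Section \ref{sec:robust} completes the proof.
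\end{proof}

\section{Computational Lower Bounds for Estimation}\label{sec:est}

The problems \pr{rsme}, \pr{mslr} and \pr{rslr} are also posed in \cite{BB20} as estimation tasks. The same reductions cover these.

\begin{proposition}
Assume the hypotheses of one of Theorems \ref{thm:rsme}--\ref{thm:rslr} or \ref{thm:glsm}. Then no polynomial-time algorithm outputs, with probability $\Omega(1)$ under every law in $H_1$, a unit vector $\hat v$ with $|\langle\hat v,v\rangle|=\Omega(1)$. In particular, in \pr{rsme}, \pr{mslr} and \pr{rslr}, none estimates $\tau v$ up to sign with $\ell_2$ error at most $\tau/2$.
\end{proposition}

\begin{proof}
Split the matrix source into clones $Y_1$ and $Y_2$. Run the reduction on $Y_1$ and then run the algorithm. Undo the permutation and drop the appended coordinates, obtaining $w\in\R^m$ with $\|w\|_2\le1$; take $w=0$ if the algorithm does not return a unit vector in time.

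Given $w$, the statistic $w^\top Y_2\one/\sqrt n$ is Gaussian with variance at most $1$. Its mean is zero under $H_0$. Under $H_1$ its mean is $\mu\kappa\sqrt{k/(2n)}\,\langle w,v\rangle$, which has absolute value $\gtrsim\sqrt k=n^{\Omega(1)}$ when the algorithm succeeds. Accepting when the statistic exceeds $\ell$ in absolute value gives advantage $\Omega(1)$, contradicting Lemma \ref{lem:source}(b).
\end{proof}

\end{document}
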